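\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\tp}{\mathcal{T}}
\newcommand{\cell}[1]{\langle #1\rangle}

\title[Bisections and the Salvetti complex]{Bisections and acyclic matchings\\ of the Salvetti complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Acyclic matchings; discrete Morse theory; hyperplane arrangements; Salvetti complex; minimality; no-broken-circuit sets; oriented matroids}

\begin{document}

\begin{abstract}
We give a short proof of Delucchi's theorem that every linear extension of the poset of regions of a real linear arrangement yields maximum acyclic matchings of the Salvetti complex, with one critical cell per chamber. The proof uses no shellings. We split the complex by nearest points, as Lofano and Paolini do, and match each piece by inserting the hyperplanes one at a time. One of the resulting matchings depends only on the linear extension and the oriented matroid, and any ordering of the hyperplanes labels the critical cells by no-broken-circuit sets. An example with four planes shows that the stratification in the original proof has to be replaced. For abstract oriented matroids we obtain a minimal model of the Salvetti complex by a separate argument.
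\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{minimal} if it is homotopy equivalent to a CW-complex whose cells are counted by its Betti numbers. Dimca and Papadima \cite{DP} and Randell \cite{Ra} proved that complements of complex hyperplane arrangements are minimal. When the arrangement is real, the complement is modelled by the Salvetti complex \cite{Sa}, and one can ask for an acyclic matching that cancels all superfluous cells. Salvetti and Settepanella \cite{SS} built such a matching from polar coordinates along a generic flag.

Delucchi \cite{De} proposed a combinatorial construction for linear arrangements. His main result \cite[Proposition 2]{De} associates with each linear extension of the poset of regions a family of maximum acyclic matchings whose critical cells correspond to the chambers. The argument has two steps. First the complex is divided into strata, each isomorphic to the dual face poset of a smaller arrangement. Then a shelling of each of these arrangements is converted into a matching. M\"ucksch \cite[Sections 1 and 4]{Mu} has pointed out that the first step is incorrect; he refers to a joint erratum with Delucchi, which we have not seen.

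The closest work to ours, and the simplest complete proof that we know, is due to Lofano and Paolini \cite{LP}. They obtain suitable strata from the distances of the chambers to a generic point. To match a stratum they map it to a poset of regions and use line shellings of polytopes. Their result covers locally finite affine arrangements. Adiprasito \cite{Ad} treats all $2$-arrangements by means of a Lefschetz theorem and a duality for matchings.

We keep Delucchi's plan and the strata of Lofano and Paolini, and we remove shellability altogether. Inserting a hyperplane turns a matched pair of faces into one, two or three matched pairs, and this observation is the whole second step (Lemma \ref{bisect}). For the first step we read off the stratum of a cell from a single projection (Lemma \ref{strata}). The main result (Theorem \ref{main}) follows directly from these two lemmas.

Section \ref{s2} contains the first lemma. Section \ref{s3} contains the second lemma and the theorem. It also singles out a purely combinatorial member of the family of matchings, and gives a counterexample to the stratification of \cite{De}. The remaining sections are not needed for the theorem and deal with two further claims of \cite{De}. In Section \ref{s4} we describe the critical cells by no-broken-circuit sets, which requires a new bijection. In Section \ref{s5} we prove that the Salvetti complex of every oriented matroid is minimal. This is less than the extension to oriented matroids announced in \cite{De}: in the nonrealizable case we get the minimal model, but not a matching of the Salvetti complex itself.

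\section{Bisections and acyclic matchings}\label{s2}

\subsection{Listings and discrete Morse theory.}
A \emph{matching} of a finite poset is a set of disjoint covering pairs $q\lessdot p$. The unmatched elements are \emph{critical}. The matching is \emph{acyclic} if there is no cyclic sequence of two or more distinct pairs $q_i\lessdot p_i$ in it with $q_i\lessdot p_{i+1}$ for all $i$. An acyclic matching is \emph{maximum} if no acyclic matching has more pairs.

\begin{df}
A \emph{listing} of a finite poset is an ordered partition into blocks, each a singleton or a covering pair, such that for $q\le p$ the block of $q$ comes no later than the block of $p$.
\end{df}

The pairs of a listing form an acyclic matching, because along a cycle each block would come strictly before the next one.

We use Forman's theorem \cite{Fo,Ch}: if the poset of nonempty cells of a finite regular CW-complex has an acyclic matching with $c_k$ critical $k$-cells, then the complex is homotopy equivalent to a CW-complex with $c_k$ cells of dimension $k$. In particular $c_k$ is at least the $k$-th Betti number.

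\subsection{The faces of an arrangement.}
Let $\A=\{H_e\}_{e\in E}$ be a finite set of hyperplanes $H_e=\ker\alpha_e$ in a finite-dimensional real vector space $V$. A \emph{flat} is an intersection of members of $\A$, with $V$ included. A \emph{face} is a nonempty set on which the $\alpha_e$ have prescribed signs, and we identify it with its sign vector $F\in\{+,-,0\}^E$. We write $|F|$ for its linear span and put $z(F)=\{e: F_e=0\}$. The \emph{chambers} are the open faces. The faces form a poset $\F(\A)$, in which $F\le G$ means $F\subseteq\overline G$. The composition $F\circ G$ is the face that agrees with $G$ on $z(F)$ and with $F$ elsewhere. The faces contained in a flat $X$ are the faces of the arrangement $\A^X$ induced on $X$.

\begin{lm}\label{bisect}
For every chamber $R$, the poset $\F(\A)^{op}$ has a listing whose only singleton is $\{R\}$.
\end{lm}

\begin{proof}
We must list each face no earlier than the faces whose closures contain it. Start with the empty arrangement and the listing $\{V\}$, and insert the hyperplanes one at a time. A new hyperplane $H$ either leaves a face $G$ unchanged or cuts it into three faces $G^+$, $G^-$ and $G^0=G\cap H$. Keep the blocks in which nothing is cut, and replace the others in place as follows. Here $F$ is a facet of $G$.
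\[
\begin{array}{lll}
\{G\}&\longrightarrow\ \{G^+\},\ \{G^-,G^0\}&\text{if $G$ is cut;}\\[2pt]
\{G,F\}&\longrightarrow\ \{G^+,F\},\ \{G^-,G^0\}&\text{if only $G$ is cut;}\\[2pt]
\{G,F\}&\longrightarrow\ \{G^+,F^+\},\ \{G^-,F^-\},\ \{G^0,F^0\}&\text{if both are cut.}
\end{array}
\]
There is no other case, since a hyperplane that cuts $F$ also cuts $G$. In the first line, $+$ denotes the side of $H$ containing $R$. In the second it denotes the side containing $F$. Such a side exists: $F\subseteq H$ would give $H\cap|G|=|F|$, which is disjoint from $G$.

Each new pair consists of a face and one of its facets. In each line, the signs at $H$ show that no face lies in the closure of a face from a later block. An incidence between new faces from different old blocks implies the same incidence between the old faces containing them, so it is respected too.
\end{proof}

The listing is determined by $R$ and the order in which the hyperplanes are inserted.

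\begin{ex}
Take the coordinate lines in the plane and $R={+}{+}$. The first line gives the listing $\{+\},\{-,0\}$. The second turns it into
\[
\{{+}{+}\},\quad\{{+}{-},\,{+}0\},\quad\{{-}{+},\,0{+}\},\quad\{{-}{-},\,0{-}\},\quad\{{-}0,\,00\}.
\]
\end{ex}

\begin{rem}
Lemma \ref{bisect} takes the place of \cite[Sections 2 and 3]{De}. The idea of carrying a discrete Morse function through the bisection of a cell goes back to Forman \cite{Fo}. A similar lifting of collapses is used for ample classes in \cite[Proposition 4.11]{CCMW}.
\end{rem}

\section{Maximum acyclic matchings of the Salvetti complex}\label{s3}

Fix a chamber $B$ and take all $\alpha_e$ positive on $B$. We may assume $\bigcap\A=\{0\}$, since dividing by this subspace changes none of our posets. The \emph{poset of regions} $\tp_B(\A)$ orders the chambers $C$ by inclusion of the sets $\{e:C_e=-\}$.

\begin{df}\label{defsal}
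The \emph{Salvetti poset} $\Sal$ consists of the pairs $\cell{F,T}$, where $T$ is a chamber and $F\le T$. The elements below $\cell{F,T}$ are the $\cell{G,G\circ T}$ with $G\ge F$.
\end{df}

By \cite{Sa}, $\Sal$ is the poset of cells of a regular CW-complex homotopy equivalent to the complement of the complexification of $\A$. The cell $\cell{F,T}$ has dimension $\operatorname{codim}F$. As in \cite{De}, maximality will come from the classical count of Orlik--Solomon and Zaslavsky: the Betti numbers of this complement add up to the number of chambers \cite[Theorems 2.68 and 5.93]{OT}.

\subsection{The strata.}
Choose an inner product on $V$ and a point $b\in B$. Let $p_X$ be the orthogonal projection of $b$ onto the flat $X$. We require $b$ to be \emph{generic}: for every flat $X$, each hyperplane of $\A$ through $p_X$ contains $X$. This only excludes the zeros of finitely many nonzero linear forms $b\mapsto\alpha_e(p_X)$.

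\begin{df}[Compare \cite{LP}]
For a chamber $C$, let $p_C$ be the point of $\overline C$ nearest to $b$, and let $F_C$ be the face containing $p_C$. Put $X_C=|F_C|$ and
\[
N(C)=\{\cell{F,F\circ C}: F\in\F(\A),\ F\subseteq X_C\}.
\]
\end{df}

\begin{lm}\label{strata}
The sets $N(C)$ partition $\Sal$. If a cell of $N(C')$ lies below a cell of $N(C)$ and $C'\ne C$, then $\|b-p_{C'}\|<\|b-p_C\|$.
\end{lm}

\begin{proof}
Recall that on a closed convex set the distance to $b$ has exactly one local minimum. Given $\sigma=\cell{F,T}$, let $p$ be the point nearest to $b$ in the cone
\[
K_\sigma=\{x\in V: T_e\,\alpha_e(x)\ge0\text{ for all }e\in z(F)\},
\]
and let $P$ be the face containing $p$. We claim that $C=P\circ T$ is the only chamber with $\sigma\in N(C)$.

Let $Y$ be the intersection of those $H_e$, $e\in z(F)$, that contain $p$. A neighbourhood of $p$ in $Y$ lies in $K_\sigma$, so $p=p_Y$. By genericity every hyperplane through $p$ contains $Y$, and hence $F$. Thus $z(P)\subseteq z(F)$. Since $p\in K_\sigma$, the chambers $C$ and $T$ agree on $z(F)$. Therefore $T=F\circ C$, and $\overline C$ coincides with $K_\sigma$ near $p$. It follows that $p_C=p$ and $F\subseteq|P|=X_C$, so $\sigma\in N(C)$.

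Suppose also $\sigma\in N(C')$. Then $C'$ and $T$ agree on $z(F)\supseteq z(F_{C'})$, so $\overline{C'}$ coincides with $K_\sigma$ near $p_{C'}$. Hence $p_{C'}=p$ and $C'=P\circ C'=P\circ T=C$.

Finally let $\tau=\cell{G,G\circ T}\le\sigma$. Then $K_\tau\supseteq K_\sigma$, so the nearest point of $K_\tau$ is either strictly closer to $b$ than $p$ or equal to $p$. In the latter case the first part, applied to $\tau$, shows that $z(P)\subseteq z(G)$ and that the chamber of $\tau$ is $P\circ G\circ T=P\circ T=C$.
\end{proof}

\subsection{The matchings.}
A linear extension $\dashv$ of $\tp_B(\A)$ orders the hyperplanes: sort the $H_e$ by the first chamber $C$ with $C_e=-$. There are no ties, because every chamber other than $B$ differs in a single sign from an earlier one.

\begin{thm}\label{main}
Let $\A$ be a real linear arrangement and $B$ a chamber. Every linear extension $\dashv$ of $\tp_B(\A)$ determines a family of maximum acyclic matchings of $\Sal$, indexed by the inner products and the generic points $b\in B$. For each of them, $C\mapsto\cell{F_C,C}$ is a bijection from the chambers to the critical cells, and the number of critical $k$-cells is the $k$-th Betti number of $\Sal$.
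\end{thm}

\begin{proof}
The map $F\mapsto\cell{F,F\circ C}$ is an isomorphism from $\F(\A^{X_C})^{op}$ to $N(C)$, and it takes covering pairs to covering pairs of $\Sal$. Apply Lemma \ref{bisect} to the chamber $F_C$ of $\A^{X_C}$, inserting the hyperplanes in the order given by $\dashv$. We get a listing of $N(C)$ whose only singleton is $\cell{F_C,C}$.

Concatenate these listings by increasing $\|b-p_C\|$, breaking ties arbitrarily. By Lemma \ref{strata} the result is a listing of $\Sal$. Its acyclic matching has one critical cell for each chamber. This total equals the sum of the Betti numbers, so Forman's lower bound is attained in every dimension and the matching is maximum.
\end{proof}

\subsection{The role of the linear extension.}
One aim of \cite{De} was to avoid geometric choices. We now single out a member of our family that meets this aim.

Let $d=\dim V$. Define faces $B=B_0\gtrdot B_1\gtrdot\dots\gtrdot B_d=\{0\}$, where $B_i$ is the facet of $B_{i-1}$ cut out by the earliest possible hyperplane $H_{e_i}$. The forms $x_i=\alpha_{e_i}$ are coordinates on $V$. For a flat $X$, let $J=\{j_1<\dots<j_m\}$ be the lexicographically first set such that the $x_j$, $j\in J$, are coordinates on $X$. Let $(v_j)_{j\in J}$ be the dual basis of $X$. The open ray $R_j$ through $v_j$ is a face, and we put
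\[
G_X=R_{j_m}\circ\dots\circ R_{j_1},\qquad G_{\{0\}}=\{0\}.
\]
The face $G_X$ spans $X$. It is determined by $\dashv$ and the sign vectors of $\A$.

\begin{prop}\label{comb}
For a suitable inner product and generic $b\in B$, each $F_C$ is the unique face $F\le C$ such that
\[
F=G_{|F|}\qquad\text{and}\qquad F\circ G_{|F'|}\ne F'\ \text{ whenever }F\lessdot F'\le C.
\]
The corresponding matching depends only on $\dashv$ and the oriented matroid of $\A$.
\end{prop}

\begin{proof}
Take $b=(t,t^2,\dots,t^d)$ and $\|x\|^2=\sum_i s^{-i}x_i^2$. The choice of $J$ gives $x_i(v_j)=0$ for $i<j$. So $p_X$ is the solution $p\in X$ of
\[
\sum_{i\ge j}s^{j-i}\,x_i(v_j)\,\bigl(x_i(p)-t^i\bigr)=0\qquad(j\in J).
\]
As $s\to\infty$ this system tends to $x_j(p)=t^j$, so $p_X\to\sum_{j\in J}t^jv_j$. Taking first $t$ and then $s$ large, we get $p_X\in G_X$ for all $X$. In particular $b$ is generic. Also $b\in G_V=B$. Indeed, if $cx_k$ is the last nonzero term of $\alpha_e$, then on $B_{k-1}$ we have $cx_k=\alpha_e\ge0$ and $x_k>0$, so $c>0$.

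Let $F\le C$ and $X=|F|$. Then $F=F_C$ if and only if $p_X\in F$ and $(b-p_X,v)\le0$ for all $v\in\overline C$. The first condition says $F=G_X$. The second need only be tested on the faces $F'\le C$ covering $F$, since they generate the cone $\overline C$ modulo $X$. For $v\in F'$ we have $(b-p_X,v)=(p_{|F'|}-p_X,v)$, and $p_{|F'|}-p_X$ is a nonzero normal to $X$ in $|F'|$. So the condition says that $F'$ and $G_{|F'|}$ lie on opposite sides of $X$, that is, $F\circ G_{|F'|}\ne F'$.
\end{proof}

In \cite{De} the linear extension also defines the strata: a cell $\cell{F,T}$ is assigned to the first chamber $C$ with $F\circ C=T$. The next example shows that no proof can keep this feature.

\begin{ex}\label{counter}
In $\mathbb R^3$ let $(\alpha_1,\dots,\alpha_4)=(x,\,y,\,z,\,z-x-y)$. The $14$ chambers are the elements of $\{+,-\}^4$ other than ${+}{+}{-}{+}$ and its negative. The lexicographic order is a linear extension of $\tp_B(\A)$, and it begins
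\[
{+}{+}{+}{+},\quad{+}{+}{+}{-},\quad{+}{+}{-}{-},\quad{+}{-}{+}{+},\quad{+}{-}{+}{-},\quad C={+}{-}{-}{+}.
\]
The first five chambers differ from $C$ on $\{2,3\}$, $\{2,3,4\}$, $\{2,4\}$, $\{3\}$ and $\{3,4\}$. The cell $\cell{F,F\circ C}$ is assigned to $C$ exactly when $z(F)$ meets all five sets, that is, when $F$ lies in $H_2\cap H_3$ or in $H_3\cap H_4$. The union of these two lines is not a flat, contrary to \cite[Theorem 4.15]{De}.

This stratum has four $2$-cells and one $3$-cell, so a matching inside it leaves at least three critical cells. Every stratum has odd size, since its faces $F$ are $\{0\}$ and pairs of opposite faces. A matching that respects these strata therefore has at least $13+3=16$ critical cells, whereas Theorem \ref{main} gives $14$.
\end{ex}

\section{Critical cells and no-broken-circuit sets}\label{s4}

Fix any total order on $E$. A \emph{circuit} is a minimal set $D\subseteq E$ whose forms are linearly dependent, and $D\setminus\{\min D\}$ is then a \emph{broken circuit}. An \emph{nbc set} is a subset of $E$ containing no broken circuit. By the theorems of Whitney and Zaslavsky there are as many nbc sets as chambers (see \cite{OT}).

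In \cite[Proposition 3]{De} the critical cells are expressed through a bijection between these two sets, adapted from Jewell and Orlik \cite{JO}, for orders with a so-called cut property. That bijection has to be changed. The order in Example \ref{counter} has the cut property, and the bijection sends the chamber $C$ to $\{2,3\}$. But $\overline C\cap H_2\cap H_3=\{0\}$ has codimension $3$ instead of $2$. Our replacement uses Lagrange multipliers and works for every order. Linear programming was used earlier to relate regions and nbc sets by Gioan and Las Vergnas \cite{GL}.

Let $a_e\in V$ represent $\alpha_e$ through the inner product. For a chamber $C$ put
\[
\Lambda_C=\Bigl\{\lambda\in\mathbb R_{\ge0}^{z(F_C)}:\ \sum_e\lambda_eC_e\,a_e=p_C-b\Bigr\}.
\]
This set is nonempty by Farkas' lemma, as $p_C$ is the nearest point of $\overline C$. It is compact, because all the $C_ea_e$ have positive inner product with any point of $C$.

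\begin{df}
Let $\eta(C)$ be the support of the lexicographically largest element of $\Lambda_C$.
\end{df}

\begin{prop}
The map $\eta$ is a bijection from the chambers to the nbc sets, with $\eta(B)=\emptyset$ and $X_C=\bigcap_{e\in\eta(C)}H_e$. Thus the critical cell $\cell{F_C,C}$ has dimension $|\eta(C)|$, and
\[
\overline{F_C}=\overline C\cap\bigcap_{e\in\eta(C)}H_e .
\]
\end{prop}

\begin{proof}
Let $\lambda$ be the largest element of $\Lambda_C$, let $I=\eta(C)$ and put $Y=\bigcap_{e\in I}H_e$. Then $p_C\in Y$ and $p_C-b\perp Y$. So $p_C=p_Y$, and genericity gives $Y=X_C$. For $C=B$ we have $p_B=b$ and $I=\emptyset$.

Let $D$ be a circuit with relation $\sum_{f\in D}\mu_fa_f=0$ and least element $m$. Suppose that $D\setminus\{e\}\subseteq I$ for some $e\in D$, so that $D\subseteq z(F_C)$. We claim that
\begin{equation}\tag{$*$}
(C_e\mu_e)(C_m\mu_m)<0 .
\end{equation}
We may assume $C_e\mu_e>0$. For small $\varepsilon>0$, adding $\varepsilon C_f\mu_f$ to $\lambda_f$ for all $f\in D$ gives another element of $\Lambda_C$. By maximality the first coordinate that changes must decrease, which proves $(*)$. In particular $e\ne m$. Hence $I$ is an nbc set, and so it is independent.

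Now we recover $C$ from $I$. The point $p_C=p_Y$ gives the signs $C_e$ for $e\notin z(F_C)$. The unique expansion of $p_Y-b$ in the $a_e$, $e\in I$, gives the signs on $I$. Each remaining $e$ lies in a circuit $D\subseteq I\cup\{e\}$, whose least element $m$ is in $I$, and $(*)$ determines $C_e$ from $C_m$. So $\eta$ is injective, and it is bijective by counting.
\end{proof}

\section{Minimal models for oriented matroids}\label{s5}

Let $\M$ be a loopless oriented matroid of rank $r\ge1$ on an ordered set $E$, with poset of covectors $\F(\M)$. Flats are now subsets of $E$. Definition \ref{defsal}, with topes in place of chambers, still gives a regular CW-complex $\Sal$, in which the dimension of $\cell{F,T}$ is the rank of $z(F)$. Its $k$-th Betti number is the number $n_k$ of nbc sets of size $k$ \cite{GR,BZ}. We use three more known facts.
\begin{itemize}
\item[(O1)] An oriented matroid of positive rank has an extension of the same rank by an element $g$ in \emph{general position}, that is, in the closure of no nonspanning subset of $E$ \cite[Section 7.2]{BLSWZ}. Contracting $g$ truncates the underlying matroid.
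\item[(O2)] The covectors with prescribed nonzero signs on a given set of elements form an empty or contractible poset. (They form a complex of oriented matroids, and these are contractible \cite{BCK}.)
\item[(O3)] A loopless oriented matroid has as many topes as nbc sets (Las Vergnas and Zaslavsky; see \cite[Section 4.6]{BLSWZ}).
\end{itemize}

Nearest points are no longer available. We follow the Lefschetz scheme of \cite{DP,Ra,Yo} instead, and prove the inductive step by exchanging real and imaginary parts. The pairs of covectors used for this come from the finer stratification of Bj\"orner and Ziegler \cite{BZ}. A related symmetry is used by Delucchi and Falk \cite{DF}.

\begin{lm}\label{flag}
There are upper ideals $\PP_0\subseteq\dots\subseteq\PP_r=\F(\M)$ with these properties.
\begin{itemize}
\item[(a)] The zero sets of the elements of $\PP_k$ are the flats of rank at most $k$. Each flat of rank $k$ occurs exactly once.
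\item[(b)] The elements of $\PP_k$ with prescribed nonzero signs on a given set form an empty or contractible poset.
\item[(c)] Let $X$ be a flat of rank $k\ge1$. The topes of $\M|X$ that are not restrictions of elements of $\PP_{k-1}$ are as many as the nbc bases of $\M|X$.
\end{itemize}
\end{lm}

\begin{proof}
Put $\M_r=\M$. For $k=r,\dots,1$, extend $\M_k$ to $\M_k^+$ as in (O1) and set
\[
\M_{k-1}=\M_k^+/g,\qquad \PP_{k-1}=\{F:(F,+)\in\F(\M_k^+)\}.
\]
The flats of $\M_k^+$ avoiding $g$ are the flats of $\M$ of rank less than $k$. Those of rank $k-1$ are the zero sets of exactly two, opposite, covectors. This gives (a), and (O2) gives (b).

By composition, $\PP_{k-1}$ is an upper ideal of $\F(\M_k)\setminus\{0\}$. Moreover
\[
\F(\M_{k-1})\setminus\{0\}=\PP_{k-1}\cap(-\PP_{k-1}).
\]
For $\supseteq$, eliminate $g$ between $(F,+)$ and $(F,-)$. For $\subseteq$, compose $(F,0)$ with $\pm U$, where $U$ is a covector of $\M_k^+$ with zero set $z(F)$. By downward induction the $\PP_k$ are nested upper ideals of $\F(\M)$.

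The topes in (c) that \emph{are} restrictions correspond to the topes of $\M_k^+|(X\cup\{g\})$ that are positive at $g$, hence to half of its topes. Order $g$ first. The broken circuits of this matroid are those of $\M|X$ together with the bases of $\M|X$. So its nbc sets are the sets $I$ and $I\cup\{g\}$, where $I$ is an nbc set of $\M|X$ with $|I|<k$. Now apply (O3) to this matroid and to $\M|X$, and subtract.
\end{proof}

Let $\Sal_{i,j}$ consist of the cells $\cell{F,T}$ such that $F\in\PP_i$ and $T$ agrees on $z(F)$ with some element of $\PP_j$. It is a subcomplex of $\Sal$, because $\PP_i$ is an upper ideal.

\begin{lm}\label{swap}
The complexes $\Sal_{i,j}$ and $\Sal_{j,i}$ are homotopy equivalent.
\end{lm}

\begin{proof}
Give $W=\{(F,G)\in\PP_i\times\PP_j: z(F)\cap z(G)=\emptyset\}$ the product order. By symmetry it suffices to show $W\simeq\Sal_{i,j}$. The map $(F,G)\mapsto\cell{F,F\circ G}$ from $W$ to $\Sal_{i,j}$ reverses order. By Quillen's fibre lemma \cite[Proposition 1.6]{Qu}, it is a homotopy equivalence if for each $\cell{F,T}\in\Sal_{i,j}$ the preimage of the cells $\ge\cell{F,T}$ is contractible. This preimage is
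\[
\{(F',G)\in W: F'\le F\text{ and $G$ agrees with $T$ on }z(F)\}.
\]
On it, the map $(F',G)\mapsto(F,G)$ preserves order and lies above the identity, so it is a homotopy equivalence onto its image. The image is nonempty, and it is contractible by Lemma \ref{flag}(b).
\end{proof}

\begin{thm}
The Salvetti complex of $\M$ is homotopy equivalent to a CW-complex with $n_k$ cells of dimension $k$ for every $k$. This complex is minimal and has as many cells as $\M$ has topes.
\end{thm}

\begin{proof}
If $i\le j$, then $\Sal_{i,j}$ contains every cell $\cell{F,T}$ with $F\in\PP_i$, since $T$ itself lies in $\PP_j$. So $\Sal_{r,r}=\Sal$, the complex $\Sal_{0,0}$ is a point, and Lemma \ref{swap} gives
\[
\Sal_{k,k-1}\simeq\Sal_{k-1,k}=\Sal_{k-1,k-1}.
\]
We compare $\Sal_{k,k}$ with its subcomplex $\Sal_{k,k-1}$. If a cell $\cell{F,T}$ of $\Sal_{k,k}$ has dimension less than $k$, then Lemma \ref{flag}(a) gives $F'\in\PP_{k-1}$ with $z(F')=z(F)$. The tope $F'\circ T\in\PP_{k-1}$ shows that the cell lies in $\Sal_{k,k-1}$.

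Again by (a), the other cells of $\Sal_{k,k}$ have dimension $k$ and correspond to the pairs formed by a flat $X$ of rank $k$ and a tope of $\M|X$. Each nbc set of size $k$ is an nbc basis of exactly one such flat, so by (c) exactly $n_k$ of these cells lie outside $\Sal_{k,k-1}$.

Thus $\Sal_{k,k}$ is obtained by attaching $n_k$ cells of dimension $k$ to a complex homotopy equivalent to $\Sal_{k-1,k-1}$. The first assertion follows by induction on $k$. The second holds because the $n_k$ are the Betti numbers of $\Sal$ and, by (O3), add up to the number of topes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} K.~A. Adiprasito, \emph{Combinatorial stratifications and minimality of $2$-arrangements}, J. Topol. \textbf{7} (2014); arXiv:1211.1224.

\bibitem{BCK} H.-J. Bandelt, V. Chepoi and K. Knauer, \emph{COMs: complexes of oriented matroids}, J. Combin. Theory Ser. A \textbf{156} (2018), 195--237.

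\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G.~M. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{BZ} A. Bj\"orner and G.~M. Ziegler, \emph{Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. \textbf{5} (1992), 105--149.

\bibitem{CCMW} J. Chalopin, V. Chepoi, S. Moran and M.~K. Warmuth, \emph{Unlabeled sample compression schemes and corner peelings for ample and maximum classes}, arXiv:1812.02099.

\bibitem{Ch} M.~K. Chari, \emph{On discrete Morse functions and combinatorial decompositions}, Discrete Math. \textbf{217} (2000), 101--113.

\bibitem{De} E. Delucchi, \emph{Shelling-type orderings of regular CW-complexes and acyclic matchings of the Salvetti complex}, Int. Math. Res. Not. (2008); arXiv:0705.3107. Statement numbers refer to the arXiv version.

\bibitem{DF} E. Delucchi and M.~J. Falk, \emph{An equivariant discrete model for complexified arrangement complements}, Proc. Amer. Math. Soc. \textbf{145} (2017), 955--970.

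\bibitem{DP} A. Dimca and S. Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. \textbf{158} (2003), 473--507.

\bibitem{Fo} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{GR} I.~M. Gel'fand and G.~L. Rybnikov, \emph{Algebraic and topological invariants of oriented matroids}, Soviet Math. Dokl. \textbf{40} (1990), 148--152.

\bibitem{GL} E. Gioan and M. Las Vergnas, \emph{The active bijection in graphs, hyperplane arrangements, and oriented matroids, 1: The fully optimal basis of a bounded region}, European J. Combin. \textbf{30} (2009), 1868--1886.

\bibitem{JO} K. Jewell and P. Orlik, \emph{Geometric relationship between cohomology of the complement of real and complexified arrangements}, Topology Appl. \textbf{118} (2002), 113--129.

\bibitem{LP} D. Lofano and G. Paolini, \emph{Euclidean matchings and minimality of hyperplane arrangements}, Discrete Math. \textbf{344} (2021), 112232; arXiv:1809.02476.

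\bibitem{Mu} P. M\"ucksch, \emph{Modular flats of oriented matroids and poset quasi-fibrations}, arXiv:2211.14083.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Qu} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Ra} R. Randell, \emph{Morse theory, Milnor fibers and minimality of hyperplane arrangements}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2737--2743.

\bibitem{Sa} M. Salvetti, \emph{Topology of the complement of real hyperplanes in $\mathbb C^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem{SS} M. Salvetti and S. Settepanella, \emph{Combinatorial Morse theory and minimality of hyperplane arrangements}, Geom. Topol. \textbf{11} (2007), 1733--1766.

\bibitem{Yo} M. Yoshinaga, \emph{Hyperplane arrangements and Lefschetz's hyperplane section theorem}, Kodai Math. J. \textbf{30} (2007), 157--194.

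\end{thebibliography}

\end{document}
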